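# Broadcasting among random walkers on the grid: a short proof by relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pettarin, Pietracaprina, Pucci and Upfal proved that a rumor spreads among $k$ independent random walkers on an $n$-node grid in time $\tilde\Theta(n/\sqrt k)$ when the transmission radius is below the percolation scale. We give a short proof of both bounds, with smaller logarithmic factors. For the upper bound we show that any two nearby agents are linked by a third agent that meets one and then the other. This statement does not involve the rumor, so it follows from independence and a union bound, and the rest of the argument is deterministic. The lower bound is a first-moment count. We quote only the local central limit theorem, Hoeffding's inequality and Cayley's formula.

## 1. Introduction

### The model

We use the model of [1]. Let $V=\{0,\dots,L-1\}^2$ be the grid with $n=L^2$ nodes. Write $|x-y|$ for the Manhattan distance and $B(y,h)=\{x\in V:|x-y|\le h\}$.

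There are $k$ agents, where $2\le k\le n/2$, with independent trajectories $X_a(t)$, $t=0,1,\dots$. Each agent starts at a uniformly random node. In each step it moves to each neighboring node with probability $1/5$, and otherwise stays put. This transition matrix is symmetric, so $X_a(t)$ is uniform on $V$ for every fixed $t$.

The graph $G_t(r)$ joins two agents if they are within distance $r$ at time $t$. At each time, the agents in a component of $G_t(r)$ share all the rumors they know. In particular, for every $r\ge0$, two agents share their rumors when they *meet*, that is, occupy the same node at the same time.

The *broadcast time* $T_B$ is the first time at which all agents know the rumor of a fixed source agent. The *gossip time* $T_G\ge T_B$ is the first time at which all agents know all rumors, when each agent starts with its own.

Throughout, $n$ is sufficiently large and all constants are absolute.

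### Previous results

The main theorem of Pettarin, Pietracaprina, Pucci and Upfal [1, Theorems 1 and 2, Corollary 1] has two parts.

- For every $r\ge0$, we have $T_B=\tilde O(n/\sqrt k)$ with probability at least $1-n^{-2}$.
- For $r\le\sqrt{n/(64e^6k)}$, we have $T_B=\Omega\big(n/(\sqrt k\log^2 n)\big)$ with probability at least $1-\max\{2^{-(k-1)},2n^{-2}\}$.

The condition on $r$ is the precise meaning of "below the percolation point" in that theorem. The upper-bound argument in the arXiv text gives the logarithmic factor $\log^{13/2}n$. An earlier preprint [2] states the factor $\log^{3/2}n$, but its proof treats the meetings of different agents with one moving agent as independent. That step is replaced by a longer argument in [1].

I know of no other proof of the theorem for the full range of $k$. Lam, Liu, Mitzenmacher, Sun and Wang [3] treat dimensions three and higher, and quote [1] for the plane. At constant density and in continuous time, Kesten and Sidoravicius [4] prove linear spread on $\mathbb Z^d$, and Gracar and Stauffer [5] find the broadcast time on the torus up to a constant factor. Both use multi-scale analysis.

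Srinivasan, Dhara and Honnappa [6] study diffusions on a manifold, with radius any fixed fraction less than one of the percolation radius. In our units, they prove a lower bound of order $n/\sqrt k$ and an upper bound of order $n\log^2k$ for that model.

### Results

**Theorem 1.** *For every $r\ge0$, with probability at least $1-n^{-2}$,*
$$T_B\le T_G=O\!\left(\frac{n\ln^{7/2}n}{\sqrt k}\right).$$
*If $k\ge\ln^5n$, the exponent $7/2$ can be replaced by $3/2$.*

**Theorem 2.** *For every $r\le\frac1{10}\sqrt{n/k}$, with probability at least $1-2^{-k}-n^{-2}$,*
$$T_B=\Omega\!\left(\frac{n}{\sqrt k\,\ln^{2}n}\right).$$
*If $k\ge(48\ln n)^2$, the exponent $2$ can be replaced by $1$.*

These contain the theorem of [1], since $64e^6>100$ and $2^{-k}+n^{-2}\le\max\{2^{-(k-1)},2n^{-2}\}$. Like [1], we do not try to reach the exact percolation constant.

### What is new

The main contribution is the proof of the upper bound. The proof in [1] follows the informed agents through a tessellation in four stages:

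1. The first informed visitor to a cell recruits a group of agents.
2. The group reaches the neighboring cells.
3. An iteration keeps such a group near every reached cell until the broadcast ends.
4. These groups catch the remaining agents.

It needs a hitting estimate from the frog-model literature and a separate estimate for the meeting of two walks.

We replace all four stages by one statement about pairs of agents, property (C) in Section 3. We never count the informed agents or condition on which agents are informed. The same step starts the broadcast, carries it across the grid and finishes it, for all sources at once. One short lemma replaces both the hitting and the meeting estimates.

The lower bound in [1] was already fairly short. We replace its analysis of islands and of a moving frontier by a direct count of transmission chains. This also saves a logarithm when $k\ge(48\ln n)^2$.

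Several ingredients are borrowed. The ratio-of-expectations argument in Lemma 3 is standard. It is used for two walks in [1], and versions for a deterministic target appear in [5] and [7]. Two-hop relaying is familiar from the work of Grossglauser and Tse [8] on network capacity. Short time blocks and the use of Cayley's formula come from [1]. Bounding the speed of an infection by counting its possible paths is an idea used in [4].

## 2. Random walk estimates

Let $S$ be the walk on $\mathbb Z^2$ whose steps are uniform on $\{0,\pm e_1,\pm e_2\}$, and let $q_t(z)=\Pr(S_t-S_0=z)$.

**Folding.** Let $f:\mathbb Z\to\{0,\dots,L-1\}$ be the $2L$-periodic function with $f(i)=f(-1-i)=i$ for $0\le i<L$. Let $\phi:\mathbb Z^2\to V$ apply $f$ to both coordinates. Among the five points $z,z\pm e_1,z\pm e_2$, exactly one maps to each grid neighbor of $\phi(z)$, and the others map to $\phi(z)$. Hence $\phi(S_t)$ is the walk of an agent. The map $\phi$ fixes $V$ pointwise and does not increase distances.

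**Local estimate.** The local central limit theorem [9, Section 2.1] states that
$$\sup_{z\in\mathbb Z^2}\Big|\,t\,q_t(z)-\tfrac5{4\pi}e^{-5\|z\|_2^2/(4t)}\Big|\longrightarrow0\qquad(t\to\infty).$$
So there are constants $0<c_1\le C_1$ and $t_0$ such that
$$q_t(z)\le\frac{C_1}{t+1}\ \text{ for all }t,z,\qquad\quad q_t(z)\ge\frac{c_1}{t}\ \text{ for }t\ge t_0,\ |z|\le11\sqrt t.\tag{1}$$

**Displacement.** Hoeffding's inequality, in its maximal form [10, Section 2], states that independent mean-zero variables $Y_i\in[-1,1]$ satisfy
$$\Pr\Big(\max_{t\le u}\,(Y_1+\dots+Y_t)>h\Big)\le e^{-h^2/(2u)}$$
for all real $u,h>0$. Apply this to the four signed sums of the two coordinates of $S_t-S_0$, and then fold. For a grid walk $X$ started at any node, we get
$$\Pr\Big(\max_{t\le u}|X(t)-X(0)|>h\Big)\le4e^{-h^2/(2u)}.\tag{2}$$

The next lemma says that a walk has a fair chance of catching any prescribed moving target that stays nearby. Set
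$$\theta=\frac{c_1}{6C_1\ln n}.$$

**Lemma 3.** *Let $\ell$ and $u$ be integers with $\ln n\le\ell\le L$ and $\ell^2\le u\le2\ell^2$. Let $x\in V$, and fix a node $\gamma_t\in B(x,11\ell)$ for each integer $t\in I=[u,u+\ell^2)$. Then a grid walk $X$ started at $x$ satisfies*
$$\Pr\big(X(t)=\gamma_t\text{ for some }t\in I\big)\ge\theta.$$

*Proof.* Write $X=\phi(S)$ with $S_0=x$, and let $N$ be the number of $t\in I$ with $S_t=\gamma_t$. Since $\phi$ fixes each $\gamma_t$, it suffices to show that $\Pr(N>0)\ge\theta$.

Each $t\in I$ satisfies $\ell^2\le t\le3\ell^2$, so the lower bound in (1) gives $\mathbb E N\ge c_1/3$. The Markov property at the first time counted by $N$ and the upper bound in (1) give
$$\mathbb E[N\mid N>0]\le\sum_{i=0}^{\ell^2-1}\frac{C_1}{i+1}\le2C_1\ln n.$$
Hence $\Pr(N>0)=\mathbb E N/\mathbb E[N\mid N>0]\ge\theta$. ∎

## 3. The upper bound

Set
$$\ell=\left\lceil\frac8\theta\sqrt{\frac{n\ln n}k}\,\right\rceil=\Theta\!\left(\sqrt{n/k}\,\ln^{3/2}n\right),$$
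and note that $\ell\ge\ln n$. We first assume that $\ell\le L$. This forces $k\ge\ln^3n$, and in particular $k\ge4$.

Divide time into *rounds* $0,1,2,\dots$, each consisting of three *slots* of $\ell^2$ consecutive times. An agent *stays near* a node $y$ in a round if it lies in $B(y,5\ell)$ throughout that round. We use two observations.

**(i)** At a fixed time, an agent lies in $B(y,\ell)$ with probability at least $\ell^2/(4n)$. Indeed, the nodes within $\ell/2$ of $y$ in both coordinates form a rectangle with at least $\ell/2$ nodes on each side.

**(ii)** An agent that starts a round in $B(y,\ell)$ stays near $y$ in that round with probability at least $1/2$, whatever its past. This follows from (2) with $u=3\ell^2$ and $h=4\ell$, since $4e^{-8/3}<1/2$.

Let $M=\lceil8\log_2n\rceil$.

**Lemma 4.** *With probability at least $1-n^{-2}$, the following hold for all $0\le j<n$.*

**(A)** *Every agent stays near some node in at least one of the rounds $j,\dots,j+M-1$.*

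**(B)** *For every node $y$, some agent stays near $y$ in round $j$.*

**(C)** *Let $a\ne b$ be agents. Suppose that, for some nodes $y,y'$ with $|y-y'|\le\ell$, agent $a$ stays near $y$ in round $j$ and agent $b$ stays near $y'$ in round $j+1$. Then some third agent, called a relay, meets $a$ in the second slot of round $j$ and meets $b$ in the first slot of round $j+1$.*

*Proof.* Fix $j$, together with an agent for (A), a node for (B), or an ordered pair of agents for (C). There are at most $3n^3$ such instances, so it suffices to show that each fails with probability at most $n^{-8}$.

(A) Apply (ii) in each round, with $y$ the agent's position at the start of that round. The failure probability is at most $2^{-M}\le n^{-8}$.

(B) By (i) and (ii), each agent independently stays near $y$ with probability at least $\ell^2/(8n)$. The failure probability is at most $e^{-k\ell^2/(8n)}\le n^{-8}$.

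(C) Condition on the entire trajectories of $a$ and $b$. They determine whether the hypothesis holds. If it does, fix suitable $y$ and $y'$. The other $k-2$ agents are still independent walks with uniform starting points, and for them $a$ and $b$ are prescribed moving targets. Such an agent is a relay if it does the following three things in turn.

1. It starts round $j$ in $B(y,\ell)$. By (i), this has probability at least $\ell^2/(4n)$.
2. It meets $a$ in the second slot of round $j$. That slot begins $\ell^2$ steps after the start of the round. During the slot, $a$ is within $6\ell$ of the node where the agent started the round. By Lemma 3, the conditional probability is at least $\theta$.
3. It meets $b$ in the first slot of round $j+1$. Restart the walk at the first meeting in item 2, using the strong Markov property. The slot begins between $\ell^2$ and $2\ell^2$ steps later. During the slot, $b$ is within $5\ell+\ell+5\ell=11\ell$ of the place of that meeting. By Lemma 3, the conditional probability is again at least $\theta$.

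Since $k-2\ge k/2$, the probability that no agent is a relay is at most
$$\Big(1-\frac{\ell^2\theta^2}{4n}\Big)^{k-2}\le\exp\Big(-\frac{k\ell^2\theta^2}{8n}\Big)\le n^{-8}.\qquad∎$$

**Proof of Theorem 1.**

*Case $\ell\le L$.* Assume that (A), (B) and (C) hold. The argument is now deterministic. Let $D=\lceil2L/\ell\rceil$, and note that $2M+D\le n$.

Take any two agents $a$ and $b$. By (A), agent $a$ stays near some node $x$ in a round $i<M$, and agent $b$ stays near some node $x'$ in a round $i'\in[M+D,\,2M+D)$. Since $|x-x'|\le2L\le(i'-i)\ell$, there are nodes
$$x=y_i,\ y_{i+1},\ \dots,\ y_{i'}=x'$$
with consecutive distances at most $\ell$. Put $a_i=a$ and $a_{i'}=b$. For $i<j<i'$, use (B) to choose an agent $a_j$ that stays near $y_j$ in round $j$.

We claim that $a_j$ knows the rumor of $a$ by the end of the first slot of round $j$. This is clear for $j=i$. Suppose it holds for some $j<i'$. If $a_{j+1}=a_j$, there is nothing to prove. Otherwise, by (C), a relay collects the rumor from $a_j$ in the second slot of round $j$ and gives it to $a_{j+1}$ in the first slot of round $j+1$. This proves the claim.

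So $b$ knows the rumor of $a$ by the end of round $i'$. As $a$ and $b$ were arbitrary,
$$T_G\le3\ell^2(D+2M)=O(L\ell+\ell^2\ln n)=O\!\left(\frac{n\ln^{3/2}n}{\sqrt k}+\frac{n\ln^4n}k\right).$$
Since $k\ge\ln^3n$, the second term is at most $n\ln^{5/2}n/\sqrt k$. If $k\ge\ln^5n$, it is at most the first term.

*Case $\ell>L$.* Here $k=O(\ln^3n)$, so $k<\ln^5n$, and direct meetings suffice. Condition on the trajectory of an agent $a$, and apply Lemma 3 with $L$ in place of $\ell$ and $u=n$. In each period of $2n$ steps, a given other agent meets $a$ with probability at least $\theta$, whatever happened before.

The probability that this pair has not met after $\lceil4\theta^{-1}\ln n\rceil$ periods is therefore at most $n^{-4}$. A union bound over pairs shows that, with probability at least $1-n^{-2}$,
$$T_G=O(n\ln^2n)=O\!\left(\frac{n\ln^{7/2}n}{\sqrt k}\right).\qquad∎$$

## 4. The lower bound

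**Proof of Theorem 2.** Set
$$R=\frac1{10}\sqrt{\frac nk}\ \ge r,\qquad\delta=\left\lceil\frac{R^2}{10\ln n}\right\rceil\ge\frac n{1000\,k\ln n}.$$
Let *block* $j$ consist of the times $j\delta,\dots,(j+1)\delta-1$. Let $E$ be the event that, in each of the first $n$ blocks, every agent stays within distance $R$ of its position at the start of the block. By (2) with $u=R^2/(10\ln n)>\delta-1$,
$$\Pr(E^c)\le kn\cdot4n^{-5}\le2n^{-3}.$$
Let $H_j=G_{j\delta}(3R)$. On $E$, we have $G_t(r)\subseteq H_j$ for every time $t$ in a block $j<n$.

A ball of radius $h$ has at most $2h^2+2h+1$ nodes. Hence a ball of radius $3R$ has at most $n/(2k)$ nodes: it has one node if $3R<1$, and at most $45R^2$ nodes otherwise.

Now fix any tree on $m+1$ distinct agents, and give each edge $e$ a block index $j(e)$. Then
$$\Pr\big(e\in H_{j(e)}\text{ for every edge }e\big)\le(2k)^{-m}.\tag{3}$$
To see this, choose a leaf and condition on all other trajectories. The leaf's position at the relevant time is uniform, so its edge is present with probability at most $1/(2k)$. Remove the leaf and repeat.

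*Case $\sqrt k<48\ln n$.* If $E$ holds and $T_B<\delta$, then $H_0$ is connected. By Cayley's formula there are $k^{k-2}$ trees on the $k$ agents. So by (3), the graph $H_0$ is connected with probability at most
$$k^{k-2}(2k)^{-(k-1)}\le2^{-k}.$$
Thus, with probability at least $1-2^{-k}-2n^{-3}$,
$$T_B\ge\delta=\Omega\!\left(\frac n{\sqrt k\,\ln^2n}\right).$$

*Case $\sqrt k\ge48\ln n$.* Let $J=\lfloor\sqrt k/12\rfloor\ge3\ln n$. A *chain of length $m$* consists of distinct agents $a_0,\dots,a_m$, where $a_0$ is the source, and indices $0\le j_1\le\dots\le j_m<J$ such that $a_{i-1}a_i\in H_{j_i}$ for each $i$.

For $m=6J$, there are at most $k^{6J}$ choices of agents and at most $\binom{7J}J$ choices of indices. By (3), a chain of this length exists with probability at most
$$k^{6J}\binom{7J}J(2k)^{-6J}\le\Big(\frac{7e}{64}\Big)^J\le e^{-J}\le n^{-3}.$$

Suppose that $E$ holds and no such chain exists. A prefix of a chain is a chain, so every chain has length less than $6J$.

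Let $b$ be an agent informed before time $J\delta$. A shortest time-ordered sequence of transmissions from the source to $b$ repeats no agent, so it gives a chain ending at $b$. Follow this chain from time $0$ to time $J\delta$, switching from $a_{i-1}$ to $a_i$ at time $j_i\delta$. Each switch moves us by at most $3R$. Following one agent from the start of a block to the start of the next moves us by at most $R+1$. Therefore
$$|X_b(J\delta)-X_{a_0}(0)|\le6J\cdot3R+J(R+1)\le3J\sqrt{n/k}\le L/4.$$

So $T_B<J\delta$ would force all $k-1$ other agents to lie in $B(X_{a_0}(0),L/4)$ at time $J\delta$. This ball has at most $n/8+L/2+1\le n/4$ nodes. The unconditional probability that they all lie in it is thus at most $4^{-(k-1)}\le2^{-k}$.

Adding the three failure probabilities, we find that with probability at least $1-2^{-k}-3n^{-3}\ge1-2^{-k}-n^{-2}$,
$$T_B\ge J\delta=\Omega\!\left(\frac n{\sqrt k\,\ln n}\right).\qquad∎$$
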